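\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[Word values of bounded order]{Commutation tests and the restricted Burnside problem for word values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a group word $w$, let $w(G)$ be the subgroup generated by the values of $w$ in a group $G$. Problem 15.104 of the Kourovka Notebook asks whether $w(G)$ is locally finite whenever $G$ is residually finite and satisfies the law $w^n=1$. We show that the answer is negative for every $n\ge2$. First, we give an explicit word, which tests whether elements of coprime orders commute, and a soluble virtually abelian counterexample (Theorem \ref{main1}). This also disproves the related conjectures on finite and profinite groups (Corollary \ref{cor1}). Next, we find counterexamples that are residually finite $p$-groups, for every prime $p$ (Theorem \ref{main2}). Finally, we prove that if $T$ is any group satisfying a nontrivial law, then for large odd $m$ any prescribed element of $\Alt(m)$ and its conjugates under $T\wr\Sym(m)$ are, together with $1$, exactly the values of a word in $T\wr\Alt(m)$ (Theorem \ref{main3}). Consequently every residually finite group satisfying a nontrivial law is a section of $w(G)$ for some $w$ and some residually finite group $G$ satisfying $w^n=1$ (Corollary \ref{cor2}).
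\end{abstract}
\maketitle

\section{Introduction}

Every group word $w$ can be evaluated in a group $G$, and its values generate the verbal subgroup $w(G)$. This paper is about residually finite groups in which all $w$-values have order dividing a fixed integer $n$. If $w$ is a single variable, such a group is locally finite. This is one form of Zelmanov's solution of the restricted Burnside problem \cite{Z1,Z2}. Shumyatsky \cite{Sh00} obtained the following extension to multilinear commutators, that is, to words formed by nesting commutators without repeating a variable.\medskip

\noindent{\bf Theorem A.} {\it Let $w$ be a multilinear commutator and $n$ a prime power. If a residually finite group $G$ satisfies the law $w^n=1$, then $w(G)$ is locally finite.}
\medskip

He asked whether the restrictions on $w$ and $n$ can be removed. The question is Problem 15.104 in the Kourovka Notebook \cite{Kou}.\medskip

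\noindent{\bf Problem.} {\it Let $w$ be a word and $n$ a positive integer. If a residually finite group $G$ satisfies the law $w^n=1$, must $w(G)$ be locally finite?}
\medskip

Without residual finiteness this fails even for $w=[x,y]$ (see \cite{DK}). As far as we know, all previous results on the problem itself are affirmative. Our first theorem answers it in the negative.

\begin{theorem}\label{main1}
Let $p$ be a prime and let
\[ w_p=\bigl[\,[x,y^{2p}],\,[x,y^{2p}]^y\,\bigr]. \]
There is a finitely generated, soluble, virtually abelian group $G$ which satisfies the law $w_p^{\,p}=1$ and in which $w_p(G)$ has elements of infinite order.
\end{theorem}

Such a group is residually finite. Taking for $p$ a prime divisor of $n$, we obtain a counterexample for every $n\ge2$.

The problem has companions for finite and profinite groups, suggested by the theorem of Wilson and Zelmanov that periodic profinite groups are locally finite \cite{Wilson,Z3}. The next result is due to Khukhro and Shumyatsky \cite[Theorem 1.1]{KS}.\medskip

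\noindent{\bf Theorem B.} {\it Let $w$ be a multilinear commutator and $G$ a profinite group whose pronilpotent subgroups generated by $w$-values are periodic. Then the closure of $w(G)$ is locally finite.}
\medskip

For an arbitrary word $w$ the following three statements have been conjectured. The first two are recorded in the introduction of \cite{KS}. The third is the subject of \cite{DMS}, where it is proved for Engel words and some other words; for multilinear commutators it was proved in \cite{Sh12}.
\begin{itemize}
\item[(C1)] If all $w$-values in a profinite group $G$ have finite order, then the verbal subgroup is locally finite.
\item[(C2)] If a finite group $G$ satisfies $w^e=1$, then the exponent of $w(G)$ is bounded in terms of $w$ and $e$.
\item[(C3)] If all nilpotent subgroups generated by $w$-values in a finite group $G$ have exponent dividing $e$, then the exponent of $w(G)$ is bounded in terms of $w$ and $e$.
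\end{itemize}
It was also asked in \cite{Sh02} whether the groups $G$ that satisfy $w^n=1$ and have $w(G)$ locally finite form a variety. The word $w_p$ disposes of all four questions, and shows that Theorem B does not extend to arbitrary words.

\begin{corollary}\label{cor1}
Let $p$ be a prime and $w=w_p$.
\begin{itemize}
\item[(i)] There is a profinite group $G$ in which every pronilpotent subgroup generated by $w$-values has order $1$ or $p$, while $w(G)$ has elements of infinite order.
\item[(ii)] There are finite soluble groups $G$ in which every nilpotent subgroup generated by $w$-values has order $1$ or $p$, while the exponent of $w(G)$ is arbitrarily large.
\item[(iii)] If $p$ divides $n$, the groups $G$ that satisfy $w^n=1$ and have $w(G)$ locally finite do not form a variety.
\end{itemize}
\end{corollary}

These examples depend on the interaction of different primes. One might therefore hope for a positive answer for groups that are residually finite $p$-groups, where the Lie methods behind Theorem A are available. This is not the case either.

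\begin{theorem}\label{main2}
For every prime $p$ there are a word $w$ and a finitely generated virtually abelian group $G$ such that $G$ is residually a finite $p$-group, $G$ satisfies $w^p=1$, and $w(G)$ has elements of infinite order. Moreover, for this word {\rm (C1)} fails in pro-$p$ groups and {\rm (C2)} fails in finite $p$-groups.
\end{theorem}

So far $w(G)$ has been virtually abelian, and it is natural to look for a weaker conclusion that does hold. Of course $w(G)$ satisfies a nontrivial law when $w\ne1$. It turns out that nothing more can be said about its residually finite sections. This follows from our last theorem, in which the wreath products are formed with respect to the natural action on $m$ points.

\begin{theorem}\label{main3}
Let $v$ be a nontrivial word. For every sufficiently large odd integer $m$ and every $\sigma\in\Alt(m)$ there is a word $w$ in two variables with the following property. If $T$ is any group satisfying the law $v=1$, then the $w$-values in $T\wr\Alt(m)$ are precisely $1$ and the conjugates of $\sigma$ in $T\wr\Sym(m)$.
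\end{theorem}

\begin{corollary}\label{cor2}
Let $n\ge2$ and let $T$ be a residually finite group satisfying a nontrivial law. There are a nontrivial word $w$ and a residually finite group $G$ satisfying $w^n=1$ such that $w(G)$ contains a copy of $T'$ and has a subgroup that maps onto $T$.
\end{corollary}

Our method resembles an idea in the recent paper \cite{DGMS} of Detomi, Guralnick, Morigi and Shumyatsky. There, commutation of a Sylow $2$-subgroup with a Sylow $p$-subgroup, $p$ odd, serves as a test that every simple group of order divisible by $p$ fails. The test is applied separately to each orbit of factors in a direct product, and every failure lowers the commuting probability by a definite amount. We build a test with no intermediate outcomes into a word. When the test is passed, the word vanishes. When it is failed, the value of the word is forced to have a prescribed finite order. In Theorem \ref{main1} the test is again commutation between elements of coprime orders, a choice suggested by \cite{DGMS}. In Theorem \ref{main2} it is nilpotency of a given class, and coprime automorphisms make its failure uniform. In Theorem \ref{main3} it is the law $v$, applied orbit by orbit, which $T$ passes and large alternating groups fail. No theorem of \cite{DGMS} is needed, nor is the classification of finite simple groups.

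Words with prescribed values on the generating pairs of a finite simple group originate in P.~Hall's paper \cite{Hall}, and were studied by Ab\'ert \cite{Abert}, Kassabov and Nikolov \cite{KN}, and Lubotzky \cite{Lub}. The case $T=1$ of Theorem \ref{main3} is contained in \cite{Lub}, and the first step of our proof is the argument common to these papers. The new point is that the values can also be controlled in the base group, which may be infinite. None of our words is a multilinear commutator, and we make no claim about that case of the problem.

\section{Preliminaries}

We use the conventions $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and permutations act on the right. Verbal subgroups are not assumed to be closed, even in profinite groups. Throughout, $F$ is the free group on $x,y$. A pair $(a,b)$ of elements of a group determines a homomorphism on $F$ sending $x$ to $a$ and $y$ to $b$. We denote its kernel by $K(a,b)$.

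Let $H$ be a finite group with a central subgroup $Z$ of prime order $p$. We call $w\in F$ a \emph{switch} for $(H,Z)$ if $w$ is not a law of $H$ and every pair $(a,b)$ of elements of $H$ satisfies one of the following conditions:
\begin{itemize}
\item[(S1)] $w(a,b)$ is a nontrivial element of $Z$;
\item[(S2)] $w$ belongs to the derived subgroup $K(a,b)'$.
\end{itemize}

Let $z$ generate $Z$ and let $A$ be the ideal $(z-1)\Z H$ of the group ring. This is a nonzero free abelian group of finite rank on which $H$ acts by right multiplication. For a commutative ring $\Lambda$ put
\[ A_\Lambda=A\otimes_\Z\Lambda,\qquad G_\Lambda=A_\Lambda\rtimes H. \]
The group $G_\Z$ is finitely generated and virtually abelian. For every prime $\ell$ it embeds in the profinite group $G_{\Z_\ell}$, which is the inverse limit of the finite groups $G_{\Z/\ell^j\Z}$.

\begin{lemma}\label{switch}
Let $w$ be a switch for $(H,Z)$. The following holds:
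\begin{itemize}
\item[(i)] every nontrivial $w$-value in $G_\Lambda$ has order $p$ and lies in $A_\Lambda Z$;
\item[(ii)] $w(G_\Lambda)$ contains $pA_\Lambda$;
\item[(iii)] if $\ell\ne p$ is a prime and $\Lambda$ is $\Z/\ell^j\Z$ or $\Z_\ell$, then every pronilpotent subgroup of $G_\Lambda$ generated by $w$-values has order $1$ or $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Observe that the element $\sum_{t\in Z}t$ of $\Z H$ annihilates $A_\Lambda$.

(i) Let $g,h\in G_\Lambda$ have images $a,b$ in $H$. Evaluation at $(g,h)$ maps $K(a,b)$ into the abelian group $A_\Lambda$. So if (S2) holds, then $w(g,h)=1$. If (S1) holds, then $w(g,h)=tu$ with $1\ne t\in Z$ and $u\in A_\Lambda$. Since $t$ generates $Z$, we get
\[ (tu)^p=t^p\,u^{t^{p-1}}\cdots u^t\,u=1. \]

(ii) As $w$ is not a law of $H$, some $w$-value in $H$ generates $Z$. Hence the normal subgroup $w(G_\Lambda)$ contains $[A_\Lambda,Z]$. In additive notation, every $u\in A_\Lambda$ satisfies
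\[ pu=\sum_{t\in Z}(u-ut)\in[A_\Lambda,Z]. \]

(iii) By (i), such a subgroup is generated by elements of order dividing $p$, so it is a pro-$p$ group. It lies in $A_\Lambda Z$ and meets the pro-$\ell$ group $A_\Lambda$ trivially.
\end{proof}

The next lemma is a version of the classical fact that two permutations whose supports share exactly one point have a $3$-cycle as their commutator.

\begin{lemma}\label{three}
Let $g,h$ be permutations of a set $X$. Suppose that $g$ fixes every point outside $Y$, that $h$ fixes every point outside $Y'$, and that $I=Y\cap Y'$ is disjoint from both $I^g$ and $I^h$. Then $(\xi,\xi^h,\xi^g)$ is a cycle of $[g,h]$ for every $\xi\in I$, and $[g,h]$ fixes all points outside $I\cup I^g\cup I^h$.
\end{lemma}

\begin{proof}
The set $Y$ is $g$-invariant and $Y'$ is $h$-invariant. Let $\xi\in I$. The points $\xi^{g}$ and $\xi^{g^{-1}}$ lie in $Y\setminus Y'$, so they are fixed by $h$. Likewise $\xi^{h}$ and $\xi^{h^{-1}}$ lie in $Y'\setminus Y$ and are fixed by $g$. Applying $g^{-1},h^{-1},g,h$ in turn, we find that $[g,h]$ acts as $\xi\mapsto\xi^h\mapsto\xi^g\mapsto\xi$.

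Now let $\eta\notin I\cup I^g\cup I^h$. If $\eta\in Y$, then $\eta$ and $\eta^{g^{-1}}$ lie in $Y\setminus Y'$ and are fixed by $h$. If $\eta\in Y'$, then $\eta$ and $\eta^{h^{-1}}$ lie in $Y'\setminus Y$ and are fixed by $g$. Otherwise $\eta$ is fixed by both $g$ and $h$. In each case $[g,h]$ fixes $\eta$.
\end{proof}

\section{Commutation of elements of coprime orders}

Let $p$ be a prime. Let $E$ be the extraspecial group of order $p^3$ and exponent $p$ if $p$ is odd, and the quaternion group of order $8$ if $p=2$. Put $Z=Z(E)$ and identify $V=E/Z$ with the additive group of $\FF_{p^2}$. Fix $\theta\in\FF_{p^2}^\times$ of order $p+1$.

The group $E$ has an automorphism $c$ of order $p+1$ which centralizes $Z$ and acts on $V$ as multiplication by $\theta$. For $p=2$ this is an automorphism of order $3$ of the quaternion group. For odd $p$ we may write $E=V\times\FF_p$ with
\[ (\alpha,s)(\beta,t)=(\alpha+\beta,\ s+t+B(\alpha,\beta)), \]
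where $B$ is a nonzero alternating $\FF_p$-bilinear form on $V$. Multiplication by $\theta$ has determinant $\theta^{p+1}=1$, so it preserves $B$, and we let $c$ send $(\alpha,s)$ to $(\alpha\theta,s)$.

Set $H=E\rtimes\langle c\rangle$ and note that $Z$ is central in $H$. The following lemma says that in $H$ the commutation test has only two outcomes.

\begin{lemma}\label{dichotomy}
Let $a,b\in H$ and $u=[a,b^{2p}]$. Then either $u=1$, or $[u,u^b]$ is a nontrivial element of $Z$. The second case occurs for some $a,b$.
\end{lemma}

\begin{proof}
Write $b\in Ec^i$, so that $b$ acts on $V$ as multiplication by $\eta=\theta^i$.

Suppose first that $\eta\in\FF_p$. Then $\eta^2=\eta^{p+1}=1$. For odd $p$ this gives $b^2\in E$, and for $p=2$ it gives $b\in E$. In both cases $b^{2p}=1$, and so $u=1$.

Now suppose that $\eta\notin\FF_p$. Let $b=b_1b_2$, where $b_1$ is a $p$-element, $b_2$ is a $p'$-element, and the two commute. Then $b_1\in E$, and $b_2$ acts on $V$ as $\eta$, hence without nonzero fixed points. It follows that $b_1\in Z$. Therefore $d=b^{2p}=b_2^{2p}$ is a $p'$-element.

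Since $H/E$ is abelian, $u\in E$. Moreover $ud^{-1}=(d^{-1})^a$ is a $p'$-element. If $u\in Z$, then $u$ is the $p$-part of $ud^{-1}$, so $u=1$. If $u\notin Z$, let $\bar u\ne0$ be its image in $V$. The image of $u^b$ is $\bar u\eta$, which is not an $\FF_p$-multiple of $\bar u$. Thus $u$ and $u^b$ generate $E$ modulo $Z$, and $[u,u^b]$ is a nontrivial element of $Z$.

Finally, $\theta^{2p}\ne1$ because $p+1$ does not divide $2p$. Hence $u\ne1$ when $b=c$ and $a\in E\setminus Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We claim that $w_p$ is a switch for $(H,Z)$. Let $a,b\in H$. If $[a,b^{2p}]=1$, then both $[x,y^{2p}]$ and $[x,y^{2p}]^y$ belong to $K(a,b)$, so (S2) holds. Otherwise (S1) holds by Lemma \ref{dichotomy}, and the same lemma shows that $w_p$ is not a law of $H$.

Take $G=G_\Z$. This group is finitely generated and virtually abelian, and it is soluble because $H$ is. By Lemma \ref{switch}, it satisfies $w_p^{\,p}=1$ and $w_p(G)$ contains the nonzero free abelian group $pA$.
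\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Keep the same $H$ and choose a prime $\ell\ne p$. By Lemma \ref{switch}, the group $G_{\Z_\ell}$ has the properties in (i). The groups $G_{\Z/\ell^j\Z}$ have the properties in (ii), since their verbal subgroups contain elements of order $\ell^j$. These finite groups belong to the class in (iii). The group $G_\Z$ embeds in their Cartesian product and does not belong to that class.
\end{proof}

\begin{example}\label{hurwitz}
{\rm For $p=2$ the group $H$ is $\SL(2,3)$, the group of units in the ring $\mathcal O$ of Hurwitz quaternions, and $\mathcal O\cong\Z^4$ may be used in place of $A$. So let $G$ be the group of maps $\xi\mapsto\xi h+u$ of $\mathcal O$, where $h\in H$ and $u\in\mathcal O$. If $[x,y^4]$ evaluates to a translation, then $w_2$ evaluates to $1$. Otherwise $w_2$ evaluates to a map $\xi\mapsto-\xi+u$. Thus $G$ satisfies $w_2^{\,2}=1$, and $w_2(G)$ contains an infinite dihedral group.} $\qed$
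\end{example}

\section{The case of $p$-groups}

The goal of this section is to find a switch for a finite $p$-group. We use the following standard results.

\begin{lemma}\label{facts}
Let $p$ be a prime.
\begin{itemize}
\item[(i)] The automorphisms of a finite $p$-group $P$ that act trivially on $P/\Phi(P)$ form a $p$-group {\rm \cite[Chapter 5]{Gor}}.
\item[(ii)] A finite group with a fixed-point-free automorphism of order $2$ is abelian, and one with a fixed-point-free automorphism of order $3$ is nilpotent of class at most $2$ {\rm \cite{Neu}}.
\item[(iii)] Every irreducible $\FF_p\GL(2,p)$-module is isomorphic to the space of binary forms over $\FF_p$ of some degree $r\le p-1$, with the action by linear substitutions twisted by a power of the determinant {\rm \cite{BN}}.
\item[(iv)] If $R$ is a free group of finite rank, then $\bigcap_j\gamma_j(R)=1$ and $\bigoplus_j\gamma_j(R)/\gamma_{j+1}(R)$ is a free Lie ring of the same rank. It is torsion-free, and any two commuting elements in it are linearly dependent over $\Q$ {\rm \cite[Chapter 5]{MKS}}.
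\item[(v)] A finitely generated torsion-free nilpotent group is residually a finite $p$-group {\rm \cite{Gru}}.
\end{itemize}
\end{lemma}

Put $R=F'F^p$, and let $R_0,\dots,R_p$ be the normal subgroups of index $p$ in $F$. They all contain $R$. By Schreier's formula $R$ is free of rank $p^2+1$ and each $R_i$ is free of rank $p+1$.

A nontrivial normal subgroup $N$ of $F$ meets $R$ nontrivially. Define its \emph{depth} $d(N)$ to be the least $d$ such that $N\cap R\not\le\gamma_{d+1}(R)$. Clearly $d(M)\le d(N)$ if $N\le M$.

\begin{lemma}\label{depth}
If $M,N$ are nontrivial normal subgroups of $F$, then $[M,N]\ne1$ and $d([M,N])\le d(M)+d(N)+1$.
\end{lemma}

\begin{proof}
Choose $a\in M\cap R$ and $b\in N\cap R$ whose leading terms $\bar a,\bar b$ in the Lie ring of Lemma \ref{facts}(iv) are nonzero of degrees $d(M)$ and $d(N)$. If $[\bar a,\bar b]\ne0$, then this is the leading term of $[a,b]$ and we are done.

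Otherwise $\bar a$ and $\bar b$ are linearly dependent, so they have the same degree. Choose a free generator $t$ of $R$ such that $\bar t$ and $\bar b$ are linearly independent. Then $[\bar b,\bar t]$ is nonzero and its degree differs from that of $\bar a$. Hence $[\bar a,[\bar b,\bar t]]\ne0$. This is the leading term of $[a,[b,t]]\in[M,N]\cap R$, and it has degree $d(M)+d(N)+1$.
\end{proof}

For $c\ge1$ define
\[ L_c=\bigcap_{i=0}^p\gamma_{c+1}(R_i). \]
The essential feature of these subgroups is that their depth does not grow with $c$.

\begin{lemma}\label{Lc}
The subgroup $L_c$ is fully invariant in $F$, and $d(L_c)\le2p+1$ for every $c$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be an endomorphism of $F$. For each $i$ the preimage $\varepsilon^{-1}(R_i)$ is normal of index $1$ or $p$, so it contains some $R_j$. Hence $\varepsilon(L_c)\le\varepsilon(\gamma_{c+1}(R_j))\le\gamma_{c+1}(R_i)$, and $L_c$ is fully invariant.

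Fix $i$ and choose $s\in R_i\setminus R$. If $s$ acted trivially on $R/R'$, then $R_i/R'$ would be abelian. This is impossible, since it is generated by $p+1$ elements and contains the free abelian group $R/R'$ of rank $p^2+1$. So $s$ induces an automorphism of order $p$ on $\Q\otimes R/R'$. This automorphism is semisimple and nontrivial, whence $(s-1)^c\ne0$. Therefore there is $a\in R$ such that the commutator $[a,s,\dots,s]$, with $c$ entries $s$, is not in $R'$. It lies in $\gamma_{c+1}(R_i)\cap R$, so $d(\gamma_{c+1}(R_i))=1$.

Since $L_c$ contains $[\gamma_{c+1}(R_0),\dots,\gamma_{c+1}(R_p)]$, the bound follows from $p$ applications of Lemma \ref{depth}.
\end{proof}

The next lemma, which relies on coprime automorphisms, will guarantee that (S1) holds for all generating pairs at once.

\begin{lemma}\label{orbit}
Let $P$ be a finite $p$-group such that $|P:\Phi(P)|=p^2$ and $\Aut(P)$ induces the full group $\GL(2,p)$ on $P/\Phi(P)$. Let $D$ be a characteristic subgroup of $P$ with $D''\ne1$. Then there are normal subgroups $D_0<D_1\le D$ of $P$ and an element $g\in D_1$ such that $D_1/D_0$ is a central subgroup of order $p$ in $P/D_0$ and $g^\alpha\in D_1\setminus D_0$ for every $\alpha\in\Aut(P)$.
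\end{lemma}

\begin{proof}
Take a series of $\Aut(P)$-invariant subgroups of $D$ that cannot be refined. Each factor is an irreducible $\FF_p\Aut(P)$-module. By Lemma \ref{facts}(i) the kernel of $\Aut(P)\to\GL(2,p)$ is a normal $p$-subgroup, so it acts trivially on every factor. This kernel contains the inner automorphisms. Thus each factor is centralized by $P$ and is one of the modules in Lemma \ref{facts}(iii).

Suppose that all factors have degree $r=1$. If $p$ is odd, let $\beta\in\Aut(P)$ be an involution inducing $-1$ on $P/\Phi(P)$. If $p=2$, let $\beta\in\Aut(P)$ have order $3$. In either case $\beta$ exists because the kernel is a $p$-group, and it has no nontrivial fixed points on any factor. So $C_D(\beta)=1$, and Lemma \ref{facts}(ii) gives $D''=1$, a contradiction.

Hence some factor $D_1/D_2$ is a space of forms of degree $r\ne1$. It contains a form $f$ that vanishes at no nonzero point of $\FF_p^2$. Indeed, we may take $f=1$ if $r=0$, and the homogenization of an irreducible polynomial of degree $r$ if $r\ge2$. Every image of $f$ under $\GL(2,p)$ has the same property, since it is obtained from $f$ by an invertible linear substitution and multiplication by a nonzero scalar.

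Let $g\in D_1$ represent $f$, and let $D_0/D_2$ be the hyperplane of forms that vanish at $(1,0)$. Then $g^\alpha\in D_1\setminus D_0$ for every $\alpha$. Since $[D_1,P]\le D_2$, the subgroup $D_0$ is normal in $P$ and $D_1/D_0$ is central in $P/D_0$.
\end{proof}

\begin{proposition}\label{pswitch}
There are a finite $p$-group $H$, a central subgroup $Z$ of order $p$ in $H$, and a switch $w$ for $(H,Z)$.
\end{proposition}

\begin{proof}
Take $c=16p+15$ and $L=L_c$. By Lemmas \ref{Lc} and \ref{depth},
\[ d(L')\le4p+3,\qquad d(L'')\le8p+7,\qquad d(L''')\le c. \]
Hence $L'''\cap R\not\le\gamma_{c+1}(R)$. By Lemma \ref{facts}(iv) and (v), the group $R/\gamma_{c+1}(R)$ is residually a finite $p$-group. So there is a power $q$ of $p$ such that $L'''$ is not contained in
\[ W=\gamma_{c+1}(R)R^q. \]

The quotient $P=F/W$ is a finite $p$-group, and $\Phi(P)=R/W$ is nilpotent of class at most $c$. As $W$ is fully invariant, every homomorphism $F\to P$ induces an endomorphism of $P$, which is an automorphism if the homomorphism is onto. In particular $\Aut(P)$ induces $\GL(2,p)$ on $P/\Phi(P)$. The subgroup $D=L'W/W$ is characteristic in $P$, because $L'$ is fully invariant and every automorphism of $P$ lifts to an endomorphism of $F$. By the choice of $q$ we have $D''\ne1$.

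Let $D_0$, $D_1$ and $g$ be given by Lemma \ref{orbit}. Put $H=P/D_0$ and $Z=D_1/D_0$, and choose $w\in L'$ with $wW=g$. Then $w$ is not a law of $H$.

Let $a,b\in H$, and let $\psi\colon F\to P$ send $x$ and $y$ to preimages of $a$ and $b$. If $\psi$ is onto, it induces an automorphism $\alpha$ of $P$. Then $\psi(w)=g^\alpha\in D_1\setminus D_0$, so (S1) holds. If $\psi$ is not onto, its image in $P/\Phi(P)$ has order at most $p$, and so $\psi(R_i)\le\Phi(P)$ for some $i$. It follows that
\[ \psi(L)\le\gamma_{c+1}(\Phi(P))=1. \]
Thus $L\le K(a,b)$ and $w\in L'\le K(a,b)'$, which is (S2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply Lemma \ref{switch} to the switch of Proposition \ref{pswitch}. All the groups $G_\Lambda$ satisfy $w^p=1$. The groups $G_{\Z/p^j\Z}$ are finite $p$-groups whose verbal subgroups contain elements of order $p^{j-1}$. Their inverse limit $G_{\Z_p}$ is a pro-$p$ group, and it contains the finitely generated virtually abelian group $G_\Z$. The verbal subgroups of these last two groups contain $pA$, so they have elements of infinite order.
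\end{proof}

\section{Theorem \ref{main3}}

Fix a nontrivial word $v$. Free groups are residually finite and every finite group embeds in an alternating group. So there is $k\ge5$ such that $v$ is not a law of $\Alt(k)$, and then $v(\Alt(k))=\Alt(k)$ by simplicity. Let $m=2s+1$ be any odd integer with $m\ge2k-1$. Put $\Omega=\{1,\dots,m\}$ and $S=\Alt(\Omega)$. Since $S$ is generated by two elements, we can fix an epimorphism $\varphi\colon F\to S$.

Let $T$ be a group satisfying the law $v=1$. Write $G=T\wr S=T^\Omega\rtimes S$ and let $\pi\colon G\to S$ be the projection. The group $T\wr\Sym(\Omega)$ acts faithfully on $X=T\times\Omega$ by
\[ (t,i)^f=(tf(i),i),\qquad(t,i)^\rho=(t,i^\rho)\qquad(f\in T^\Omega,\ \rho\in\Sym(\Omega)). \]
We refer to $T\times\{i\}$ as the fibre over $i$. The subgroups and words constructed below do not depend on $T$.

\begin{lemma}\label{support}
For every subset $\Delta\subseteq\Omega$ of size $k$ there is a subgroup $M_\Delta$ of $F$ with $\varphi(M_\Delta)=\Alt(\Delta)$ such that the following holds for every homomorphism $\psi\colon F\to G$:
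\begin{itemize}
\item[(i)] if $\ker\pi\psi\ne\ker\varphi$, then $\psi(M_\Delta)=1$;
\item[(ii)] if $\pi\psi=\varphi$, then $\psi(M_\Delta)$ fixes every point of $X$ outside $T\times\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K_1,\dots,K_r$ be the kernels of homomorphisms $F\to S$ other than $\ker\varphi$, and let $N$ be their intersection. Each $K_i$ has index at most $|S|$ in $F$, so it is not contained in $\ker\varphi$. As $S$ is simple, $\varphi(K_i)=S$. As $S$ is perfect and $N$ contains $[K_1,\dots,K_r]$, we get $\varphi(N)=S$. Define
\[ N_\Delta=N\cap\varphi^{-1}(\Alt(\Delta)),\qquad M_\Delta=v(N_\Delta). \]
Then $\varphi(N_\Delta)=\Alt(\Delta)$, and so $\varphi(M_\Delta)=v(\Alt(\Delta))=\Alt(\Delta)$.

In case (i) we have $N\le\ker\pi\psi$. Hence $\psi(N_\Delta)\le T^\Omega$ and $\psi(M_\Delta)\le v(T^\Omega)=1$. In case (ii) we have
\[ \psi(N_\Delta)\le\pi^{-1}(\Alt(\Delta))=\bigl(T\wr\Alt(\Delta)\bigr)\times T^{\Omega\setminus\Delta}. \]
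The second factor satisfies the law $v=1$. Therefore $\psi(M_\Delta)$ lies in the first factor, which moves only points of $T\times\Delta$.
\end{proof}

For $j=1,\dots,s$ put $\Theta_j=\{2j-1,2j,2j+1\}$.

\begin{lemma}\label{cycles}
There are words $c_1,\dots,c_s\in F$ such that $\varphi(c_j)$ is a $3$-cycle on $\Theta_j$ and the following holds for every homomorphism $\psi\colon F\to G$:
\begin{itemize}
\item[(i)] if $\ker\pi\psi\ne\ker\varphi$, then $\psi(c_j)=1$ for all $j$;
\item[(ii)] if $\pi\psi=\varphi$, then there is $f\in T^\Omega$ such that $\psi(c_j)=\varphi(c_j)^f$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $j$. Since $m\ge2k-1$, there are subsets $\Delta,\Delta'$ of size $k$ in $\Omega$ such that
\[ \Delta\cap\Delta'=\{2j-1\},\qquad2j\in\Delta,\qquad2j+1\in\Delta'. \]
Choose $g\in M_\Delta$ such that $\varphi(g)$ maps $2j-1$ to $2j$, and $h\in M_{\Delta'}$ such that $\varphi(h)$ maps $2j-1$ to $2j+1$. Set $c_j=[g,h]$. By Lemma \ref{three}, $\varphi(c_j)$ is a $3$-cycle on $\Theta_j$. Part (i) is immediate from Lemma \ref{support}(i).

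Suppose that $\pi\psi=\varphi$. By Lemma \ref{support}(ii), we may apply Lemma \ref{three} to $\psi(g)$ and $\psi(h)$ with $Y=T\times\Delta$ and $Y'=T\times\Delta'$. Here $I$ is the fibre over $2j-1$, and its images under $\psi(g)$ and $\psi(h)$ are the fibres over $2j$ and $2j+1$. We conclude that $\psi(c_j)$ fixes every point outside $T\times\Theta_j$, and that each of its orbits in $T\times\Theta_j$ consists of three points, one in each fibre.

We now choose a point $\xi_i$ in the fibre over each $i\in\Omega$. Start with any $\xi_1$. Once $\xi_{2j-1}$ is chosen, let $\xi_{2j}$ and $\xi_{2j+1}$ be the other two points in its orbit under $\psi(c_j)$. Each $\psi(c_j)$ permutes the points $\xi_i$ with $i\in\Theta_j$ and fixes the others. So the set $\Sigma=\{\xi_1,\dots,\xi_m\}$ is invariant under all $\psi(c_j)$.

Write $\xi_i=(f(i),i)$. Then $\Sigma$ is the image of $\{1\}\times\Omega$ under $f\in T^\Omega$. The setwise stabilizer of $\{1\}\times\Omega$ in $G$ is $S$, so that of $\Sigma$ is $S^f$. Thus $\psi(c_j)=\tau_j^f$ for some $\tau_j\in S$. Applying $\pi$, we see that $\tau_j=\varphi(c_j)$.
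\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We keep the notation above and let $\sigma\in S$. The $3$-cycles $\varphi(c_1),\dots,\varphi(c_s)$ generate $S$, since their supports form a connected chain covering $\Omega$. So there is a word $w\in\langle c_1,\dots,c_s\rangle$ with $\varphi(w)=\sigma$. Regarding $S$ as a subgroup of $G$, we see that $\sigma$ is a $w$-value in $G$. The set of $w$-values contains $1$ and is invariant under automorphisms of $G$. Hence it contains all conjugates of $\sigma$ in $T\wr\Sym(\Omega)$.

Conversely, consider a value $\psi(w)$, where $\psi\colon F\to G$ is a homomorphism. If $\ker\pi\psi\ne\ker\varphi$, then $\psi(w)=1$ by Lemma \ref{cycles}(i). Otherwise $\pi\psi$ is onto and differs from $\varphi$ by an automorphism of $S$. As $m\ge9$, this automorphism is induced by an element of $\Sym(\Omega)$. After composing $\psi$ with conjugation by a suitable element of $\Sym(\Omega)$, we may therefore assume that $\pi\psi=\varphi$. By Lemma \ref{cycles}(ii) there is $f\in T^\Omega$ such that the homomorphisms $u\mapsto\psi(u)$ and $u\mapsto\varphi(u)^f$ agree on $c_1,\dots,c_s$. They then agree on $w$, and $\psi(w)=\sigma^f$.
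\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $v$ be a nontrivial law of $T$, and take $m\ge n+2$ as in Theorem \ref{main3}. The group $S=\Alt(m)$ has an element $\sigma$ of order $n$, namely an $n$-cycle, multiplied by a disjoint transposition if $n$ is even. Let $w$ be the corresponding word and $G=T\wr S$. Then $G$ satisfies $w^n=1$. It is residually finite because $T^m$ has finite index in it.

The normal subgroup $w(G)$ contains $\sigma$, hence $S$, and hence $[T^m,S]$. So for $t\in T$ and $i\ne1$ it contains the element $e_i(t)$ of the base group with $t$ in coordinate $1$, with $t^{-1}$ in coordinate $i$, and with $1$ elsewhere. In particular $w(G)\cap T^m$ projects onto the first coordinate. Furthermore, $[e_2(t_1),e_3(t_2)]$ has $[t_1,t_2]$ in coordinate $1$ and is trivial elsewhere. These elements generate a copy of $T'$ in $w(G)$.
\end{proof}

Our last example shows how far $w(G)$ can be from locally finite when $G$ is virtually metabelian and $n=2$.

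\begin{example}\label{lamplighter}
{\rm Let $v$ be the metabelian law. We may take $k=5$ and $m=9$, and let $\sigma=(1\,2)(3\,4)$. The resulting word $w$ takes only involutions and $1$ as values in $T\wr\Alt(9)$, for every metabelian group $T$. The group $T=\Z\wr\Z$ is residually finite \cite{Gru}. Thus $G=(\Z\wr\Z)\wr\Alt(9)$ is a finitely generated residually finite group satisfying $w^2=1$, while $w(G)$ has a two-generator subgroup that maps onto $\Z\wr\Z$. That subgroup has exponential growth and is not virtually polycyclic.} $\qed$
\end{example}

\end{document}
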